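\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcounter{claim}
\newenvironment{claim}
 {\par\medskip\refstepcounter{claim}\noindent(\arabic{claim})\ \itshape}
 {\par\smallskip}
\newenvironment{proofclaim}
 {\noindent\ignorespaces}
 {\ Thus (\arabic{claim}) holds.\par\medskip}

\newcommand{\sm}{\setminus}
\newcommand{\Forb}{\mathrm{Forb}}

\title{Excluding subdivisions with a fixed forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a graph and let $F$ be a set of its edges. We study the graphs that
contain no induced subdivision of $H$ in which the edges of $F$ are left
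unsubdivided. We prove that, for bounded clique number, these graphs have
polylogarithmic chromatic number if and only if $F$ contains no cycle.

More precisely, if $F$ contains no cycle, then such a graph with $n$ vertices,
average degree $d$ and clique number at most $r$ has a stable set of size
$\Omega\big(n/\log^{13(r-1)}(d+2)\big)$. This is a common extension of theorems
of Nguyen, Scott and Seymour on induced subdivisions and of Bierbaumer and
Buci\'c on induced trees.
\end{abstract}

\section{Introduction}

We write $\chi(G)$ for the chromatic number of a graph $G$, and $\omega(G)$ and
$\alpha(G)$ for the largest sizes of a clique and of a stable set. A class of
graphs closed under induced subgraphs is \emph{$\chi$-bounded} if $\chi$ is
bounded on it by a function of $\omega$. Aboulker and Bousquet~\cite{AB} asked
which excluded induced structures make a class $\chi$-bounded, and they
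distinguished three kinds of structure. We first recall where each of them
stands.

\medskip

The first kind is a single graph. By a construction of Erd\H{o}s~\cite{Erdos} it
has to be a forest, and the Gy\'arf\'as--Sumner conjecture states that every
forest works. For $n$-vertex graphs with an excluded induced forest and bounded
clique number, Nguyen, Scott and Seymour~\cite{NSStrees} proved
$\chi\le n^{o(1)}$, and Bierbaumer and Buci\'c~\cite{BB} proved
$\chi=O(\log^{14\omega}n)$. The conjecture itself was recently settled by Hodor,
Illingworth, Micek and Steiner~\cite{HIMS}.

\medskip

The second kind is the set of all subdivisions of a graph. Pawlik et
al.~\cite{Pawlik} showed, using the triangle-free graphs of Burling, that the
resulting class need not be $\chi$-bounded. Nguyen, Scott and
Seymour~\cite{NSSsub} proved that its graphs of bounded clique number still have
stable sets of size $n/\mathrm{polylog}(n)$. A recent paper of
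Walczak~\cite{Walczak26}, together with~\cite{Burling,CSS}, shows that cliques
and Burling graphs are the only causes of large chromatic number in these
classes.

\medskip

In the third kind, only some of the edges may be subdivided. Following
L\'ev\^eque, Lin, Maffray and Trotignon~\cite{LLMT}, an \emph{s-graph} is a pair
$(H,F)$ where $H$ is a graph and $F\subseteq E(H)$. A \emph{realisation} of
$(H,F)$ is obtained from $H$ by subdividing each edge outside $F$ any number of
times, possibly zero. Let $\Forb(H,F)$ be the class of graphs that have no
realisation of $(H,F)$ as an induced subgraph. The first two kinds are the cases
$F=E(H)$ and $F=\emptyset$. A cycle with a prescribed pattern of chords is
another example, with $F$ the set of chords, and so is a wheel, with $F$ the set
of spokes.

Here the results concern particular structures. One gets a $\chi$-bounded class
by excluding the cycles with exactly $k$ chords when $k=1$~\cite{TV}, when
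$k\in\{2,3\}$~\cite{AB}, and when $k$ is large~\cite{LLP}, but not by excluding
wheels~\cite{Davies}. We are interested in the general problem.

\begin{question}
Given an s-graph $(H,F)$, how large can the chromatic number of a graph in
$\Forb(H,F)$ with bounded clique number be?
\end{question}

We show that the answer is either at most polylogarithmic or at least polynomial
in the number of vertices, and we decide which for every s-graph. Call $(H,F)$
\emph{acyclic} if $F$ contains no cycle. Our main result
(Theorems~\ref{th:stable} and~\ref{th:dichotomy}) is that if $(H,F)$ is acyclic,
then every $G\in\Forb(H,F)$ with $n\ge2$ vertices, average degree $d$ and clique
number at most $r$ satisfies
\[
 \alpha(G)\ge\frac{n}{C\log^{13(r-1)}(d+2)}
 \qquad\text{and}\qquad
 \chi(G)\le C\log^{13r-12}n,
\]
where $C$ depends only on $H$ and $r$. If $(H,F)$ is not acyclic, then
$\Forb(H,F)$ contains triangle-free graphs with $\chi\ge n^{\varepsilon}$. The
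theorem thus covers every wheel, every cycle whose prescribed chords form a
forest, and even a complete graph with an arbitrary spanning tree left
unsubdivided. Note that the loss in the bound on $\alpha$ depends on the average
degree only, and not on $n$.

Some loss is necessary. There are triangle-free intersection graphs of $n$
segments with $\alpha=O(n/\log\log n)$~\cite{Walczak15}, and they lie in
$\Forb(H,F)$ for every $F$ when $H$ is $K_5$ with each edge subdivided once. In
our proof the logarithms come only from unequal degrees. For instance, if
$(H,F)$ is acyclic, then regular triangle-free graphs in $\Forb(H,F)$ have stable
sets of linear size (Lemma~\ref{l:step}).

\medskip

Sections~\ref{s:notation} and~\ref{s:prelim} contain notation and standard tools.
Section~\ref{s:spread} contains the main new step: a condition on walks of length
two forces an induced realisation of any given acyclic s-graph. We choose a few
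vertices at random, attach to them many induced trees that do not interfere with
each other, and link the leaves of one tree through the others. Sampling vertices
in order to obtain a dense auxiliary graph goes back to K\"uhn and
Osthus~\cite{KO}, and tree-indexed random walks were used to find a single
induced tree in~\cite{BB}. Section~\ref{s:main} deduces the main result. It
follows the plan of~\cite{BB} (few $4$-cycles, or else many dense blocks, of
which a random subset is kept), with a fractional packing in place of the flow
argument used there.

We do not determine which of the classes $\Forb(H,F)$ are $\chi$-bounded. We
expect the following, which contains the results of both~\cite{HIMS}
and~\cite{Walczak26} mentioned above.

\begin{conjecture}
If $(H,F)$ is acyclic, then for every Burling graph $B$, the graphs of
$\Forb(H,F)$ with no induced copy of $B$ form a $\chi$-bounded class.
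\end{conjecture}

\section{Terminology and notation}\label{s:notation}

Graphs are finite, simple and non-empty, and $\log$ is the logarithm in base~$2$.
The neighborhood of a vertex $u$ is $N(u)$, and $N[u]=N(u)\cup\{u\}$. For a set
$X$ of vertices, $N(X)$ is the set of vertices outside $X$ with a neighbor in
$X$, and $G[X]$ is the subgraph induced by $X$. The maximum degree of $G$ is
$\Delta(G)$. Two vertices \emph{touch} if they are equal or adjacent. Two sets
touch if a vertex of one touches a vertex of the other. If $\mu$ is a function on
vertices, we put $\mu(X)=\sum_{u\in X}\mu(u)$. Sums over pairs of vertices are
over ordered pairs, whose two entries may be equal.

In a rooted tree, the \emph{depth} of a vertex is its distance to the root, and
\emph{siblings} are distinct vertices with the same parent.

\section{Preliminaries}\label{s:prelim}

Besides Ramsey's theorem, we use two results without proof.

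\begin{theorem}[Erd\H{o}s \cite{Erdos}]\label{th:erdos}
For every $g$ there is $\varepsilon>0$ such that, for all large $n$, some
$n$-vertex graph $G$ has no cycle of length at most $g$ and satisfies
$\alpha(G)\le n^{1-\varepsilon}$.
\end{theorem}

\begin{theorem}[Thomas and Wollan \cite{TW}]\label{th:TW}
Let $a_1,\dots,a_m,b_1,\dots,b_m$ be distinct vertices of a $10m$-connected
graph. Then there are vertex-disjoint paths $Q_1,\dots,Q_m$ such that $Q_i$ has
ends $a_i$ and $b_i$.
\end{theorem}

The next lemma is Mader's argument~\cite{Mader} for finding highly connected
subgraphs, adapted so that the vertices on one side keep all their neighbors.

\begin{lemma}\label{l:mader}
Let $\kappa\ge1$ be an integer and let $I$ be a bipartite graph with sides
$X\ne\emptyset$ and $Z$. Suppose that $|X|\ge\kappa|Z|$ and that every vertex of
$X$ has degree greater than $\kappa$. Then $I[Y\cup N(Y)]$ is $\kappa$-connected
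for some non-empty $Y\subseteq X$.
\end{lemma}

\begin{proof}
Let $Y$ be a minimal non-empty subset of $X$ with
$|Y|\ge\kappa(|N(Y)|-\kappa)$, and put $J=I[Y\cup N(Y)]$. As $|N(Y)|>\kappa$, we
have $|Y|\ge\kappa$. If a vertex of $N(Y)$ had fewer than $\kappa$ neighbors in
$Y$, removing them from $Y$ would leave a non-empty set satisfying the same
inequality. So $J$ has minimum degree at least $\kappa$.

Suppose that $V(J)$ is partitioned into $S,A_1,A_2$, where $|S|<\kappa$, and
$A_1,A_2$ are non-empty and do not touch. Each $A_i$ spans an edge, so
$Y_i=Y\cap A_i$ is a non-empty proper subset of $Y$. Hence
$|Y_i|<\kappa(|N(Y_i)|-\kappa)$. Since $N(Y_1)\cap N(Y_2)\subseteq S$, we get
\[
 |Y|\le|Y_1|+|Y_2|+\kappa-1
 <\kappa\big(|N(Y)|+\kappa-1-2\kappa\big)+\kappa-1
 <\kappa(|N(Y)|-\kappa),
\]
a contradiction.
\end{proof}

We also need a standard regularisation; see for instance~\cite{BB}.

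\begin{lemma}\label{l:regular}
Let $\ell\ge1$ be an integer and let $G$ be an $n$-vertex graph with
$\Delta(G)<2^\ell$. Then $G$ has an induced subgraph $G'$ with at least $n/2$
vertices and at least $\Delta(G')n/(8\ell)$ edges.
\end{lemma}

\begin{proof}
As long as the current graph has maximum degree $\Delta\ge1$ and fewer than
$n/(2\ell)$ vertices of degree greater than $\Delta/2$, delete these vertices.
Each step at least halves the maximum degree. So there are at most $\ell$ steps,
and at least $n/2$ vertices remain. The final graph $G'$ has no edge, or its
degrees sum to at least $\Delta(G')n/(4\ell)$.
\end{proof}

\section{Graphs that admit a spreading}\label{s:spread}

Let $G$ be a graph and let $\delta,\sigma>0$. Let $\mu$ be a positive function on
$V(G)$. Let $w_1,w_2$ be symmetric non-negative functions on $V(G)^2$ such that
$w_i(u,v)=0$ unless $uv$ is an edge. Put
\[
 q(u,v)=\sum_{x\in V(G)}\frac{w_1(u,x)\,w_2(x,v)}{\mu(x)},
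\]
and call the pair $(u,v)$ \emph{heavy} if $q(u,v)>\delta\mu(u)\mu(v)/\sigma$. We
say that $(\mu,w_1,w_2,\sigma)$ is a \emph{$\delta$-spreading} of $G$ if the
following hold for $i=1,2$.
\begin{itemize}
\item[(S1)] $\sum_v w_i(u,v)\le\mu(u)$ for every $u$, and
 $\sum_{u,v}w_i(u,v)\ge(1-\delta)\mu(V(G))$.
\item[(S2)] $w_i(u,v)\le\delta\mu(u)$ for all $u,v$.
\item[(S3)] $\mu(N[u])\le\sigma$ for every $u$.
\item[(S4)] The sum of $q(u,v)$ over all heavy pairs is at most
 $\delta\mu(V(G))$.
\end{itemize}
Informally, $w_1$ and $w_2$ describe two random walks with stationary measure
$\mu$. One step of the first followed by one step of the second is spread over a
set much larger than any neighborhood.

\begin{theorem}\label{th:spread}
For every graph $H$ and every integer $r\ge1$ there is $\delta\in(0,1)$ with the
following property. If $\omega(G)\le r$ and $G$ admits a $\delta$-spreading, then
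$G$ contains an induced realisation of every acyclic s-graph $(H,F)$.
\end{theorem}

\begin{proof}
\setcounter{claim}{0}
Put $s=|V(H)|$ and $\kappa=10|E(H)|+1$. By Ramsey's theorem, there is an integer
$b>\kappa$ such that every graph on $b$ vertices with clique number at most $r$
has a stable set of size $s$.

Let $T$ be the rooted tree in which every vertex of depth at most $s$ has $b$
children, every vertex of depth $s+1$ or $s+2$ has one child, and the vertices of
depth $s+3$ are leaves. It has more than $\kappa$ leaves. The \emph{tip} of a leaf
$e$ consists of $e$ and its parent. Give an edge of $T$ color $1$ if its deeper
end has odd depth, and color $2$ otherwise. Put
\[
 t=|V(T)|,\qquad K=8\kappa,\qquad \theta=\frac1{8Kt^2},\qquad
 \delta=\frac{\theta}{16K\,t^t}.
\]

Let $(\mu,w_1,w_2,\sigma)$ be a $\delta$-spreading of $G$. Dividing its four
entries by $\mu(V(G))$, we may assume that $\mu(V(G))=1$. Put
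$p_i(u,v)=w_i(u,v)/\mu(u)$. By (S1) and the symmetry of $w_i$,
\[
 \sum_v p_i(u,v)\le1\qquad\text{and}\qquad\sum_u\mu(u)p_i(u,v)\le\mu(v).
 \tag{$*$}
\]

The proof has three parts. We show that a random copy of $T$ is usually almost
induced, then we find many copies that meet only at their leaves, and finally we
assemble the realisation.

\medskip

Let $S$ be any tree with edges colored $1$ and $2$, and write $c(xy)$ for the
color of $xy$. The \emph{weight} of a map $g\colon V(S)\to V(G)$ is
\[
 \pi(g)=\prod_{xy\in E(S)}w_{c(xy)}\big(g(x),g(y)\big)
        \prod_{x\in V(S)}\mu\big(g(x)\big)^{1-\deg_S(x)}.
\]
If $S$ is a single vertex $x$, this is $\mu(g(x))$. Attaching a new leaf $y$ to
$x$ by an edge of color $i$ multiplies the weight by $p_i(g(x),g(y))$.

\begin{claim}\label{c:extend}
If $g'$ is a map defined on a subtree of $S$, its extensions to $S$ have total
weight at most $\pi(g')$. The total weight of all maps on $S$ lies between
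$1-\delta|V(S)|$ and $1$.
\end{claim}

\begin{proofclaim}
The upper bounds follow from $(*)$ by adding one leaf at a time. In particular,
the maps with $g(x)=u$ have total weight at most $\mu(u)$. So adding a leaf by an
edge of color $i$ lowers the total weight by at most
$\sum_u\mu(u)\big(1-\sum_vp_i(u,v)\big)$, which is at most $\delta$ by (S1).
\end{proofclaim}

A \emph{bend} of $S$ is a path $xyz$ with $c(xy)=1$ and $c(yz)=2$. A map $g$ is
\emph{light} on this bend if $(g(x),g(z))$ is not heavy.

\begin{claim}\label{c:bend}
Suppose that the path of $S$ between $a$ and $a'$ contains the bend $xyz$, in
either direction. The maps that are light on $xyz$ and for which $g(a)$ touches
$g(a')$ have total weight at most $\delta$.
\end{claim}

\begin{proofclaim}
By (\ref{c:extend}) we may assume that $S$ is this path. Exchanging $a$ and $a'$
if needed, we may assume that $a,x,z,a'$ occur in this order. Let $P$ be the
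product of the matrices $p_i$ along the path from $a$ to $x$, and let $P'$ be the
product along the path from $z$ to $a'$; an empty product is the identity. The
light maps with $g(a)=u$ and $g(a')=v$ have total weight
\[
 \sum_{(u',v')\text{ not heavy}}\mu(u)P(u,u')\frac{q(u',v')}{\mu(u')}P'(v',v)
 \le\frac{\delta\mu(u)}{\sigma}\sum_{u'}P(u,u')\sum_{v'}\mu(v')P'(v',v).
\]
By $(*)$ this is at most $\delta\mu(u)\mu(v)/\sigma$. Now sum over $u$ and over
$v\in N[u]$, using (S3).
\end{proofclaim}

Call a map $g$ on $T$ \emph{good} if $\pi(g)>0$, it is light on every bend,
siblings have distinct images, and any two distinct vertices that are neither
adjacent nor siblings have images that do not touch. A good map is injective and
sends edges to edges. Any further edge in its image joins the images of two
siblings. The images of the leaves are the \emph{hubs} of $g$.

\begin{claim}\label{c:good}
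The good maps have total weight at least $1/2$.
\end{claim}

\begin{proofclaim}
A bend of $T$ consists of a vertex, its parent and its grandparent, so there are
at most $t$ bends. By (\ref{c:extend}) and (S4), the maps that are not light on a
given bend have weight at most $\delta$. The maps that identify two given
siblings have weight at most $\sum_{u,v}\mu(u)p_i(u,v)^2$ for some $i$, and this
is at most $\delta$ by (S2). The path between two distinct vertices that are
neither adjacent nor siblings contains a bend, so (\ref{c:bend}) applies to them.
By (\ref{c:extend}), the good maps therefore have weight at least
$1-2\delta t-\delta t^2\ge1/2$.
\end{proofclaim}

Two distinct good maps $g,g'$ are \emph{compatible} if either their images do not
touch, or there are leaves $e,e'$ with $g(e)=g'(e')$ such that, whenever $g(x)$
touches $g'(y)$, the vertex $x$ is in the tip of $e$ and $y$ is in the tip of
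$e'$.

\begin{claim}\label{c:dense}
There is a non-empty set $X$ of pairwise compatible good maps, and a set
$Z\subseteq V(G)$ containing all their hubs, such that $|X|\ge\kappa|Z|$.
\end{claim}

\begin{proofclaim}
Put $\rho(v)=\theta\mu(v)/\sigma$ and $M=K\theta/\sigma$. By (S3), $\rho(v)\le1$.
We first record an estimate. The last two edges on the way to a leaf form a bend;
let their colors, read towards the leaf, be $i$ and $j$. Suppose that a good map
sends the grandparent of the leaf to $u$ and the leaf to $v$. Then
\[
 \sum_{x}p_i(u,x)\,p_j(x,v)\le\frac{\delta\mu(v)}{\sigma}
 =\frac{\delta}{\theta}\,\rho(v).
 \tag{$**$}
\]
Indeed, the sum is $q(u,v)/\mu(u)$ if $i=1$ and $q(v,u)/\mu(u)$ if $i=2$, and the
relevant pair is not heavy.

Put each vertex $v$ in $Z$ independently with probability $\rho(v)$. Then, given
$Z$, \emph{select} each good map $g$ whose hubs all lie in $Z$, independently,
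with probability
\[
 M\pi(g)\Big/\prod_{z\text{ hub of }g}\rho(z).
\]
To see that this is at most $1$, note that the restriction of $g$ to $T$ minus its
tips has weight at most $\max_v\mu(v)\le\sigma$. By $(**)$ the displayed number is
then at most $M\sigma=K\theta\le1$.

Overall, a good map $g$ is selected with probability $M\pi(g)$. By (\ref{c:good})
the expected number of selected maps is at least $M/2$. The expected value of
$\kappa|Z|$ is $\kappa\theta/\sigma=M/8$. Two distinct good maps $g,g'$ are both
selected with probability
\[
 M^2\pi(g)\pi(g')\Big/\prod_{z\text{ hub of }g\text{ and of }g'}\rho(z).
\]
We sum this over the incompatible pairs, according to their number of common
hubs.

\medskip\noindent\textbf{Case 1:} no common hub.
Some $g(x)$ touches some $g'(y)$. For fixed $x,y$, the sum of $\pi(g)\pi(g')$ over
such pairs is at most $\sum_u\mu(u)\mu(N[u])\le\sigma$, by (\ref{c:extend}). So
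this case contributes at most $M^2t^2\sigma=MK\theta t^2=M/8$.

\medskip

For the other cases, suppose that $g(e)=g'(e')=z$ for leaves $e,e'$. Let $T^*$ be
obtained from two copies of $T$ by identifying $e$ in the first with $e'$ in the
second. The pair $g,g'$ defines a map $g^*$ on $T^*$ of weight
$\pi(g)\pi(g')/\mu(z)$. Hence
\[
 M^2\pi(g)\pi(g')/\rho(z)=MK\,\pi(g^*).
\]

\noindent\textbf{Case 2:} exactly one common hub.
Since $g,g'$ are incompatible, some $g(x)$ touches some $g'(y)$, where $x$ is not
in the tip of $e$ or $y$ is not in the tip of $e'$. The path of $T^*$ from the
first copy of $x$ to the second copy of $y$ then contains the bend leading to $e$
or the bend leading to $e'$, and $g^*$ is light on both. There are at most $t^4$
choices of $e,e',x,y$. By (\ref{c:bend}), this case contributes at most
$MKt^4\delta\le M/16$.

\medskip\noindent\textbf{Case 3:} at least two common hubs.
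Fix the set of pairs of leaves at which $g$ and $g'$ agree. It is a partial
bijection, so there are at most $t^t$ choices. Write it as
$(e,e'),(e_1,e_1'),\dots,(e_m,e_m')$ with $m\ge1$. We must sum
$MK\pi(g^*)/\prod_{h=1}^m\rho(g(e_h))$. First fix $g^*$ outside the tips of
$e_1',\dots,e_m'$ in the second copy. This determines the values
$g'(e_h')=g(e_h)$. By $(**)$, summing over the image of the parent of $e_h'$ gives
a factor at most $(\delta/\theta)\rho(g(e_h))$, which cancels the corresponding
denominator. What remains is a sum of weights of maps on a subtree of $T^*$, and
it is at most $1$. As $(\delta/\theta)^m\le\delta/\theta$, this case contributes
at most $MKt^t\delta/\theta=M/16$.

\medskip

So the number of selected maps, minus the number of incompatible pairs of selected
maps, minus $\kappa|Z|$, has expectation at least $M/2-M/4-M/8>0$. Take an outcome
in which it is positive, and obtain $X$ by discarding one map from each
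incompatible pair.
\end{proofclaim}

Let $I$ be the bipartite graph with sides $X$ and $Z$ in which each map is adjacent
to its hubs. By Lemma~\ref{l:mader} there is a non-empty $Y\subseteq X$ such that
$J=I[Y\cup N(Y)]$ is $\kappa$-connected. Fix $g_0\in Y$.

We prune $T$ from the root down. At each remaining vertex of depth at most $s$, keep
$s$ children whose images under $g_0$ are pairwise non-adjacent, and delete the
other children with their descendants. This is possible by the choice of $b$. Then
$g_0$ maps the resulting tree $T_0$ isomorphically onto an induced subgraph of $G$.

Let $(H,F)$ be acyclic, and root each component of the forest $(V(H),F)$. Send these
roots to distinct children of the root of $T_0$, and continue by sending the
children of each vertex to distinct children of its image. In this way we regard
$(V(H),F)$ as an induced subgraph of $T_0$ whose vertices have depth at most $s$.
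Each $v\in V(H)$ has degree less than $s$ in $H$. So for every edge $f\in E(H)\sm F$
incident with $v$, we can reserve a different child of $v$ outside $V(H)$, together
with a path from this child down to a leaf. We call this path a \emph{leg} of $f$.
Each $f$ has two legs, no two legs touch in $T_0$, and the leg of $f$ at $v$ touches
no vertex of $H$ other than $v$.

The graph $J-g_0$ is $10|E(H)|$-connected and contains all hubs of $g_0$. By
Theorem~\ref{th:TW} it has vertex-disjoint paths $Q_f$, for $f\in E(H)\sm F$, such
that $Q_f$ joins the images under $g_0$ of the last vertices of the two legs of $f$.
Say that $f$ \emph{uses} a pair $(g,x)$ if either
\begin{itemize}
\item $g=g_0$ and $x$ lies on a leg of $f$; or
\item $g$ lies on $Q_f$, and $x$ lies on the path of $T$ between the two leaves that
 $g$ sends to its two neighbors on $Q_f$.
\end{itemize}
Let $W_f$ be the set of vertices $g(x)$ such that $f$ uses $(g,x)$. Then $G[W_f]$ is
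connected, and the images under $g_0$ of both ends of $f$ have a neighbor in $W_f$.

\begin{claim}\label{c:clean}
No two of the sets $W_f$ touch. Each $W_f$ is disjoint from $g_0(V(H))$, and touches
$g_0(v)$, for $v\in V(H)$, only if $v$ is an end of $f$.
\end{claim}

\begin{proofclaim}
If $f$ uses $(g,x)$ and $x$ is in the tip of a leaf $e$, then $g(e)$ lies on $Q_f$.
Suppose that $f$ uses $(g,x)$, that $f'\ne f$ uses $(g',y)$, and that $g(x)$ touches
$g'(y)$. If $g\ne g'$, compatibility gives a hub lying on both $Q_f$ and $Q_{f'}$,
which is impossible. If $g=g'$, then $g=g_0$ because these paths are disjoint, and
so two legs touch, which is also impossible.

No vertex of $H$ lies in a tip. So by compatibility, the image of a map $g\ne g_0$
of $X$ does not touch $g_0(V(H))$. The second assertion now follows from the
properties of the legs.
\end{proofclaim}

For each $f=uv\in E(H)\sm F$, the vertices $g_0(u)$ and $g_0(v)$ are non-adjacent.
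Join them by a shortest path with interior in $W_f$; this path is chordless. By
(\ref{c:clean}), these paths together with $g_0(V(H))$ induce a realisation of
$(H,F)$.
\end{proof}

\section{Graphs that do not contain a realisation of an s-graph}\label{s:main}

We can now state and prove the results announced in the introduction.

\begin{theorem}\label{th:stable}
For every acyclic s-graph $(H,F)$ and every integer $r\ge1$ there is a constant $C$
such that every $n$-vertex graph $G\in\Forb(H,F)$ with $\omega(G)\le r$ and average
degree at most $d$ satisfies
\[
 \alpha(G)\ge\frac{n}{C\log^{13(r-1)}(d+2)}.
\]
\end{theorem}

\begin{theorem}\label{th:dichotomy}
Let $(H_1,F_1),\dots,(H_k,F_k)$ be s-graphs, and let $\mathcal G$ be the
intersection of the classes $\Forb(H_i,F_i)$.
\begin{itemize}
\item[(i)] If some $(H_i,F_i)$ is acyclic, then for every $r\ge1$ there is $C$ such
 that every $G\in\mathcal G$ with $n\ge2$ vertices and $\omega(G)\le r$ satisfies
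 $\chi(G)\le C\log^{13r-12}n$.
\item[(ii)] Otherwise there is $\varepsilon>0$ such that, for all large $n$, the
 class $\mathcal G$ contains a triangle-free $n$-vertex graph $G$ with
 $\chi(G)\ge n^\varepsilon$.
\end{itemize}
\end{theorem}

Both upper bounds rest on the following lemma, which lowers the clique number. With
$r=2$ and $\lambda=1/2$, it gives the statement on regular graphs made in the
introduction.

\begin{lemma}\label{l:step}
For every acyclic s-graph $(H,F)$ and every integer $r\ge2$ there is $c>0$ with the
following property. Let $0<\lambda\le1$, and let $G\in\Forb(H,F)$ have $n$ vertices,
at least $\lambda\Delta(G)n$ edges, and clique number at most $r$. Then $G$ has an
induced subgraph with at least $c\lambda^{13}n$ vertices and clique number at most
$r-1$.
\end{lemma}

We first derive the two theorems from it.

\subsection{Proofs of Theorems~\ref{th:stable} and~\ref{th:dichotomy}}

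\begin{proof}[Proof of Theorem~\ref{th:stable}]
Delete the vertices of degree greater than $2d$; at least $n/2$ vertices remain. Put
$\ell=\lceil\log(2d+2)\rceil$, so that $2d<2^\ell$ and $\ell\le3\log(d+2)$. Apply
Lemma~\ref{l:regular}, and then Lemma~\ref{l:step} with $\lambda=1/(8\ell)$. This
lowers the bound on the clique number by one, and keeps at least a proportion
$\frac c2(8\ell)^{-13}$ of the vertices. The maximum degree stays below $2^\ell$, so
we may repeat. After $r-1$ rounds we have a stable set of the required size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dichotomy}]
In case (i), Theorem~\ref{th:stable} gives a number $R=O(\log^{13(r-1)}n)$ such that
every induced subgraph of $G$ has a stable set containing at least a proportion
$1/R$ of its vertices. Removing such sets one after the other colors $G$ with at
most $R\ln n+1$ colors.

In case (ii), every realisation of $(H_i,F_i)$ has a cycle of length at most
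$|V(H_i)|$. Apply Theorem~\ref{th:erdos} with $g=\max_i|V(H_i)|\ge3$, and use
$\chi(G)\ge n/\alpha(G)$.
\end{proof}

\subsection{Proof of Lemma~\ref{l:step}}

\begin{proof}
\setcounter{claim}{0}
Let $\delta$ be given by Theorem~\ref{th:spread} for $H$ and $r$. Then no induced
subgraph of $G$ admits a $\delta$-spreading. Put
\[
 \Delta=\Delta(G),\qquad \beta=\frac{\delta^2\lambda^4}{128},\qquad
 \eta=\frac{2}{\delta\beta^2},\qquad \sigma=2\Delta^2 .
\]
We find a subgraph with at least $\delta^2\beta^3\lambda n/32$ vertices, which proves
the lemma with $c=2^{-26}\delta^8$. If $\beta\Delta<1/\delta$, then $G$ has a stable
set of size at least $n/(\Delta+1)\ge\delta\beta n/2$, and we are done. So assume
that $\beta\Delta\ge1/\delta$. Note that every function $\mu$ with values at most
$\Delta$ satisfies (S3).

A \emph{block} is a non-empty set $B$ such that $G[B]$ has minimum degree at least
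$\beta\Delta$, and $B\subseteq N(a)\cup N(a')$ for some vertices $a,a'$. Let
$\mathcal B$ be a maximal family of pairwise disjoint blocks, and let $S$ be their
union.

\begin{claim}\label{c:blocks}
$|S|\ge\lambda n/2$.
\end{claim}

\begin{proofclaim}
Suppose not, and put $D=\lambda\Delta/2$. Then $G-S$ has more than $Dn$ edges, so it
has an induced subgraph $G_1$ with minimum degree at least $D$. Until the end of this
claim, all vertices and neighborhoods are those of $G_1$. Let $\mu$ be the degree
function, and let $w_1=w_2$ be equal to $1$ on every edge. Clearly (S1) and (S3)
hold, and (S2) holds because $D\ge\beta\Delta\ge1/\delta$.

By the maximality of $\mathcal B$, a set $N(a)\cup N(a')$ contains no block. It has
at most $2\Delta$ vertices, so it spans at most $2\beta\Delta^2$ edges. Hence each of
the $\mu(V(G_1))$ ordered edges of $G_1$ starts at most $4\beta\Delta^2$ closed walks
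of length four. Counting these walks in another way gives
\[
 \sum_{u,v}|N(u)\cap N(v)|^2\le4\beta\Delta^2\mu(V(G_1)).
\]
Every pair satisfies $q(u,v)\le|N(u)\cap N(v)|/D$, and every heavy pair satisfies
$q(u,v)>\delta D^2/\sigma$. So the sum of $q$ over the heavy pairs is at most
\[
 \frac{\sigma}{\delta D^2}\sum_{u,v}q(u,v)^2
 \le\frac{4\beta\Delta^2\sigma}{\delta D^4}\,\mu(V(G_1))
 =\frac{128\beta}{\delta\lambda^4}\,\mu(V(G_1))=\delta\mu(V(G_1)).
\]
This is (S4), so $G_1$ admits a $\delta$-spreading, a contradiction.
\end{proofclaim}

We now work in $G[S]$. For $u\in S$, let $B(u)$ be the block of $\mathcal B$
containing $u$, and let $\mu(u)$ be the number of neighbors of $u$ in $B(u)$. So
$\beta\Delta\le\mu(u)\le\Delta$. Let $w_1$ be equal to $1$ on the edges that lie
inside a block of $\mathcal B$, and to $0$ elsewhere. Let $w_2$ be a symmetric
non-negative function, supported on the edges of $G[S]$, whose total sum is maximum
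subject to
\begin{itemize}
\item[(a)] $\sum_{v\in S}w_2(u,v)\le\mu(u)$ for every $u\in S$;
\item[(b)] $\sum_{v\in B}w_2(u,v)\le\mu(u)/\eta$ for every $u\in S$ and
 $B\in\mathcal B$.
\end{itemize}
Such a function exists by compactness. Let $U$ be the set of vertices at which (a) is
strict.

\begin{claim}\label{c:slack}
$|U|\ge\delta\beta|S|$.
\end{claim}

\begin{proofclaim}
Otherwise $\mu(U)\le\Delta|U|\le\delta\mu(S)$, and so $w_2$ satisfies (S1), as does
$w_1$. Condition (S2) holds for $w_1$ because $\mu(u)\ge1/\delta$, and for $w_2$ by
(b), because $1/\eta\le\delta$. We already know (S3). Finally, applying (b) to $v$
and $B(u)$, we get for all $u,v\in S$
\[
 q(u,v)\le\frac1{\beta\Delta}\sum_{x\in B(u)}w_2(x,v)
 \le\frac{\mu(v)}{\eta\beta\Delta}
 \le\frac{\mu(u)\mu(v)}{\eta\beta^2\Delta^2}
 =\frac{\delta\mu(u)\mu(v)}{\sigma}.
\]
So no pair is heavy, and $G[S]$ admits a $\delta$-spreading, a contradiction.
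\end{proofclaim}

\begin{claim}\label{c:separate}
There is $U'\subseteq U$ with $|U'|\ge|U|/(4\eta)$ such that every edge of $G[U']$
lies inside a block of $\mathcal B$.
\end{claim}

\begin{proofclaim}
Call $B\in\mathcal B$ \emph{tight} for $u$ if equality holds in (b). By (a), at most
$\eta$ blocks are tight for $u$. If $uv$ is an edge of $G[U]$, then $B(v)$ is tight
for $u$ or $B(u)$ is tight for $v$, since otherwise we could increase $w_2$ on $uv$.

Mark each block of $\mathcal B$ independently with probability $1/(2\eta)$. Let $U'$
be the set of $u\in U$ such that $B(u)$ is marked and no other block tight for $u$ is
marked. By the previous paragraph, adjacent vertices of $U'$ lie in the same block.
Each $u\in U$ belongs to $U'$ with probability at least $\frac1{2\eta}\cdot\frac12$,
so some outcome gives a set of the required size.
\end{proofclaim}

Every block is covered by two neighborhoods in $G$. So for each $B\in\mathcal B$, at
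least half of $U'\cap B$ lies in the neighborhood of a single vertex, and this part
has no clique of size $r$. By (\ref{c:separate}) there are no edges between the parts
chosen in different blocks, so their union has no clique of size $r$ either. By
(\ref{c:blocks}), (\ref{c:slack}) and (\ref{c:separate}), its size is at least
\[
 \frac12\cdot\frac1{4\eta}\cdot\delta\beta\cdot\frac{\lambda n}2
 =\frac{\delta^2\beta^3\lambda n}{32}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} P.~Aboulker and N.~Bousquet. Excluding cycles with a fixed number of
chords. \emph{Discrete Applied Mathematics}, 2015. arXiv:1304.1718.

\bibitem{Burling} T.~Abrishami, M.~Bria\'nski, J.~Davies, X.~Du,
J.~Masa\v{r}\'ikov\'a, P.~Rz\c{a}\.zewski and B.~Walczak. Burling graphs in graphs
with large chromatic number. arXiv:2510.19650.

\bibitem{BB} M.~Bierbaumer and M.~Buci\'c. Polylogarithmic bound for the
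Gy\'arf\'as--Sumner conjecture. arXiv:2611.06699.

\bibitem{CSS} M.~Chudnovsky, A.~Scott and P.~Seymour. Induced subgraphs of graphs
with large chromatic number. V. Chandeliers and strings. arXiv:1609.00314.

\bibitem{Davies} J.~Davies. Triangle-free graphs with large chromatic number and no
induced wheel. \emph{Journal of Graph Theory}, 2023.

\bibitem{Erdos} P.~Erd\H{o}s. Graph theory and probability. \emph{Canadian Journal of
Mathematics} 11:34--38, 1959.

\bibitem{HIMS} J.~Hodor, F.~Illingworth, P.~Micek and R.~Steiner. Proof of the
Gy\'arf\'as--Sumner conjecture, 2026; as reported in \emph{A counterexample to the
directed Gy\'arf\'as--Sumner conjecture}, arXiv:2612.50626.

\bibitem{KO} D.~K\"uhn and D.~Osthus. Induced subdivisions in $K_{s,s}$-free graphs
of large average degree. \emph{Combinatorica} 24:287--304, 2004.

\bibitem{LLP} J.~Lee, S.~Letzter and A.~Pokrovskiy. Chi-boundedness of graphs
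containing no cycles with $k$ chords. arXiv:2208.14860.

\bibitem{LLMT} B.~L\'ev\^eque, D.~Lin, F.~Maffray and N.~Trotignon. Detecting induced
subgraphs. \emph{Discrete Applied Mathematics} 157:3540--3551, 2009.

\bibitem{Mader} W.~Mader. Existenz $n$-fach zusammenh\"angender Teilgraphen in
Graphen gen\"ugend grosser Kantendichte. \emph{Abh. Math. Sem. Univ. Hamburg}
37:86--97, 1972.

\bibitem{NSSsub} T.~Nguyen, A.~Scott and P.~Seymour. Subdivisions and near-linear
stable sets. arXiv preprint, 2024.

\bibitem{NSStrees} T.~Nguyen, A.~Scott and P.~Seymour. Trees and near-linear stable
sets. arXiv preprint, 2024.

\bibitem{Pawlik} A.~Pawlik, J.~Kozik, T.~Krawczyk, M.~Laso\'n, P.~Micek,
W.~T.~Trotter and B.~Walczak. Triangle-free intersection graphs of line segments with
large chromatic number. \emph{Journal of Combinatorial Theory, Series B} 105:6--10,
2014.

\bibitem{TW} R.~Thomas and P.~Wollan. An improved linear edge bound for graph
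linkages. \emph{European Journal of Combinatorics} 26:309--324, 2005.

\bibitem{TV} N.~Trotignon and K.~Vu\v{s}kovi\'c. A structure theorem for graphs with
no cycle with a unique chord and its consequences. \emph{Journal of Graph Theory}
63:31--67, 2010.

\bibitem{Walczak15} B.~Walczak. Triangle-free geometric intersection graphs with no
large independent sets. \emph{Discrete \& Computational Geometry} 53:221--225, 2015.

\bibitem{Walczak26} B.~Walczak. On the coarse Hadwiger conjecture and Scott's
conjecture. arXiv:2612.40211.

\end{thebibliography}

\end{document}
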